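\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ts}{\mathcal{T}_\sigma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareTextFontCommand{\tdef}{\itshape\bfseries}

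\title{\textbf{Rauzy fractals with prescribed homotopy type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $d\geq3$, every compact connected polyhedron in $\R^{d-1}$
is homotopy equivalent to the Rauzy fractal of an irreducible unimodular Pisot
substitution on $d$ letters. Hence the countable fundamental groups of locally
connected Rauzy fractals are exactly the finitely presented groups. Five letters
suffice to realize all of them, three letters suffice for the free groups of
finite rank, and both numbers are optimal. The substitutions are obtained by
rerouting a periodic lattice path and inflating the resulting domain exchange.
\end{abstract}

\section{Introduction}

Rauzy~\cite{Rau82} discovered in 1982 that the dynamics of the Tribonacci
substitution can be represented by an exchange of three pieces of a compact
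planar set. His construction extends to every irreducible unimodular Pisot
substitution on $d$ letters, and yields a compact subset of $\R^{d-1}$ divided
into $d$ subtiles~\cite{AI01,CS01}. Reducible substitutions also give rise to
such sets, but then the number of letters exceeds the dimension by at least two.

These \emph{Rauzy fractals} appear in numeration, in the theory of aperiodic
tilings and as bases of Markov partitions, and their topology has received much
attention. In the plane, some are discs and others have uncountable fundamental
group; see~\cite{ST09} for criteria and examples, and~\cite{Lor16} for the study
of an infinite family. Mercat~\cite{Mer18} showed that Rauzy fractals approximate
arbitrary shapes in the Hausdorff metric if large alphabets are allowed. Such an
approximation does not control the topology.

The first examples with nontrivial countable fundamental group are due to
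Jolivet, Loridant and Luo~\cite{JLL14}. They realized each free group $F_K$ by
the planar Rauzy fractal of a reducible substitution on four letters, and also by
a subtile of such a fractal. They left open whether a nontrivial countable group
can occur with three letters, and proposed to realize higher homology and
homotopy groups in higher dimensions. For the related class of self-affine
lattice tiles, Conner and Thuswaldner~\cite{CT16} realized all three-dimensional
handlebodies.

In this article we solve both problems. For every $d\geq3$ and every compact
connected polyhedron $X\subset\R^{d-1}$, we construct an \emph{irreducible}
unimodular Pisot substitution on $d$ letters whose Rauzy fractal is an absolute
neighborhood retract homotopy equivalent to $X$ (Theorem~\ref{theo:main}). Thus
neither an extra letter nor an extra dimension is needed. In particular $F_K$
occurs with three letters, every finitely presented group occurs with five, and
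every finite connected complex occurs up to homotopy
(Corollary~\ref{coro:main}). Among locally connected Rauzy fractals there are no
other countable fundamental groups, and five cannot be replaced by four
(Proposition~\ref{prop:fp}).

The method of~\cite{JLL14} drills holes in a disc. It cannot produce a set that
tiles the plane by translation, as the Pisot conjecture predicts for three
letters (see Section~\ref{sect:concl}). We create the topology instead by adding
to the fractal $d-1$ contractible \emph{fingers} which touch each other in
codimension two. Self-similarity copies these fingers at all scales, and the main
point is to ensure that the small copies create no further topology. We borrow
several ideas: the description of substitutions by lattice paths~\cite{AI01}, the
redrawing of inflated tiles as unions of small ones~\cite{Ken96}, the comparison
of a fractal with a polyhedral model through a limit map~\cite{CT16}, and the
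covering of a manifold by few balls~\cite{KT76}.

\paragraph{Outline}
Section~\ref{sect:prelim} contains definitions and topological tools.
Section~\ref{sect:limit} gives a criterion for a fractal to have the homotopy
type of a cubical model. The main results are deduced in Section~\ref{sect:main}
from the following steps.
\begin{itemize}
\item[(a)] Represent $X$ by $d-1$ fingers in a unit cube
  (Proposition~\ref{prop:fingers}).
\item[(b)] Reroute a periodic lattice path over each finger, to obtain a
  polyhedral model with the homotopy type of $X$ (Proposition~\ref{prop:model}).
\item[(c)] Inflate the model and redraw it with its own tiles. This defines the
  substitution (Proposition~\ref{prop:inflation}).
\item[(d)] Pass to the limit (Proposition~\ref{prop:limit}).
\end{itemize}

\section{Preliminaries}
\label{sect:prelim}

Throughout, $n=d-1\geq2$ and the alphabet is $\mathcal A=\{0,\dots,n\}$.

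\subsection{Substitutions}

A \tdef{substitution} $\sigma$ is a non-erasing endomorphism of the free monoid
$\mathcal A^\star$. Fix a basis $\e_0,\dots,\e_n$ of $\Z^{n+1}$, not necessarily
the standard one, and put $\mathbf P(i_1\cdots i_m)=\e_{i_1}+\dots+\e_{i_m}$. Let
$M$ be the linear map with $M\e_j=\mathbf P(\sigma(j))$. Its matrix in the basis
$(\e_i)$ is the \tdef{incidence matrix}. The substitution is
\tdef{irreducible unimodular Pisot} if $\det M=\pm1$ and the characteristic
polynomial of $M$ is the minimal polynomial of a Pisot number. It is then
primitive~\cite{CS01}.

An \tdef{edge} is a pair $(z,i)\in\Z^{n+1}\times\mathcal A$, seen as going from
$z$ to $z+\e_i$. A \tdef{path} is a sequence of consecutive edges, bi-infinite
unless endpoints are given. We identify a path with its set of vertices. For an
edge $e=(z,j)$, let $\sigma(e)$ be the path from $Mz$ to $M(z+\e_j)$ whose
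letters spell $\sigma(j)$.

\subsection{Rauzy fractals and subtiles}

Let $\sigma$ be irreducible unimodular Pisot, and let $\pi:\R^{n+1}\to\R^n$ be a
linear surjection whose kernel is the expanding line of $M$. Then $\pi M=\h\pi$,
where $\h$ is invertible and has spectral radius less than $1$. Given a periodic
point $u$ of $\sigma$, the \tdef{subtile} $\Ts(i)$ is the closure of
$\{\pi\mathbf P(u_1\cdots u_m):u_{m+1}=i\}$, and the \tdef{Rauzy fractal} is
$\Ts=\bigcup_i\Ts(i)$. For $e=(z,i)$ put $\T(e)=\Ts(i)-\pi(z)$. The usual set
equation of the subtiles~\cite{SW02} then reads
\begin{equation}\label{eq:gifs}
\T(e')=\bigcup_{e\,:\,e'\text{ is an edge of }\sigma(e)}\h\,\T(e).
\end{equation}
If all the words $\sigma(j)$ begin with the same letter, then the strong
coincidence condition holds, so the subtiles are disjoint in measure~\cite{AI01}.

\subsection{Topological tools}

Polyhedra are compact, contractible spaces are nonempty, and $\simeq$ denotes
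homotopy equivalence. A \tdef{box} is a product of nonempty compact intervals,
possibly reduced to points. A \tdef{polycube} is a finite union of closed
$n$-cubes of a grid $\frac1L\Z^n$. We abbreviate absolute neighborhood retract to
ANR; such a space is locally contractible. For piecewise linear (PL) balls and
regular neighborhoods we refer to~\cite{RS72}. We use four standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $V,Z$ are polyhedra and both $Z$ and $Z\cap V$ are
  contractible, then $V\subset V\cup Z$ is a homotopy equivalence.
\item\label{T2} A continuous surjection between polyhedra whose fibers are boxes
  is a homotopy equivalence~\cite{Sma57}.
\item\label{T3} A compact metric space is an ANR if, for each $\epsilon>0$, its
  identity is homotopic to a map factoring through a polyhedron, by a homotopy
  that moves points by less than~$\epsilon$~\cite{Han51}.
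\item\label{T4} Let $(Z_i)$ be a finite closed cover of a compact metric space
  $Z$. Let $V_i\subset\R^n$ be polyhedra such that $\bigcap_{i\in I}V_i$ is
  contractible whenever $\bigcap_{i\in I}Z_i\neq\emptyset$. Then some continuous
  map $Z\to\bigcup V_i$ sends each $Z_i$ into $V_i$, and any two such maps are
  homotopic through such maps.
\end{enumerate}
To prove~\ref{T4}, one extends the map over the sets $\bigcap_{i\in I}Z_i$ in
order of decreasing $|I|$, using that contractible polyhedra are absolute
retracts. The same argument on $Z\times[0,1]$ gives the homotopy.

The next lemma describes the transfer of a piece $Z$ from one set to another.

\begin{lemm}\label{lemm:transfer}
Let $A',C,Z$ be polyhedra, $A=A'\cup Z$ and $C'=C\cup Z$. If $Z$, $Z\cap A'$ and
$Z\cap C$ are contractible, then $A\simeq A'$, $C\simeq C'$ and
$A\cap C\simeq A'\cap C'$.
\end{lemm}

\begin{proof}
Apply~\ref{T1}. For the last claim, note that $A\cap C$ and $A'\cap C'$ have the
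same union with $Z$, and meet $Z$ in $Z\cap C$ and $Z\cap A'$ respectively.
\end{proof}

\subsection{Countable fundamental groups are finitely presented}

The following consequence of known results also covers reducible substitutions.
Their Rauzy fractals are defined in~\cite{JLL14} and have ambient dimension
smaller than the number of letters.

\begin{prop}\label{prop:fp}
Let $\T$ be the Rauzy fractal of a primitive unimodular Pisot substitution.
Suppose that $\T$ is connected and locally connected, and that $\pi_1(\T)$ is
countable. Then $\pi_1(\T)$ is finitely presented. If there are at most four
letters, it is also torsion-free.
\end{prop}

\begin{proof}
A locally connected metric continuum with countable fundamental group is
semilocally simply connected, and its fundamental group is finitely
presented~\cite{CC06,DV09}. With at most four letters we may assume
$\T\subset\R^3$. Let $U$ be the open $\delta$-neighborhood of $\T$, and suppose
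that a loop of $\T$ bounds a singular disc in $U$. Triangulate this disc finely,
move its vertices to nearby points of $\T$, and replace its edges by small paths
in $\T$. If $\delta$ is small enough, independently of the loop, all the
resulting triangles can be filled in $\T$. So $\pi_1(\T)$ embeds in $\pi_1(U)$.
Finally, connected open subsets of $\R^3$ have torsion-free fundamental
groups~\cite{Pap57}.
\end{proof}

\section{Limits of cubical subdivisions}
\label{sect:limit}

Let $\C$ be the set of closed $n$-cubes of a grid $\frac1L\Z^n$. For $c,c'\in\C$,
let $\dist(c,c')$ be $L$ times the $\ell^\infty$-distance between their centers,
so that $c$ and $c'$ meet if and only if $\dist(c,c')\leq1$. Cubes that meet
pairwise have a common face. We write $|Y|$ for the union of the cubes of
$Y\subset\C$.

\begin{defi}\label{defi:rule}
A \tdef{subdivision rule} is a finite-to-one map $f:\C\to\C$ such that, with
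$U_c=|f^{-1}(c)|$,
\begin{enumerate}[label=(\roman*)]
\item $\bigcap_{c\in Y}U_c$ is contractible for each nonempty set $Y$ of cubes
  with a common point;
\item $\dist(c,c')\leq2$ implies $\dist(f(c),f(c'))\leq1$.
\end{enumerate}
A \tdef{realization} of $f$ is a family of nonempty compact sets
$V_c\subset\R^n$ such that, for some invertible linear map $\h$ of spectral
radius less than $1$ and some constant $\Delta$,
\begin{enumerate}[label=(\roman*),start=3]
\item $V_c=\bigcup_{f(c')=c}\h V_{c'}$;
\item $\diam(V_c\cup V_{c'})\leq\Delta$ if $\dist(c,c')\leq1$, and
  $V_c\cap V_{c'}=\emptyset$ if $\dist(c,c')>\Delta$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:limit}
Let $(V_c)$ be a realization of a subdivision rule and let $Y\subset\C$ be finite
and nonempty. Then $V=\bigcup_{c\in Y}V_c$ is an ANR, and $V\simeq|Y|$.
\end{prop}

\begin{proof}
Suppose that $V_c$ meets $V_{c'}$. By (iii) and (iv), for every $m$ the cubes
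$c,c'$ have preimages under $f^m$ at distance at most $\Delta$. By (ii), $f$
turns a distance $r$ into a distance at most $\lceil r/2\rceil$. Hence $c$ meets
$c'$.

Put $Y_m=f^{-m}(Y)$, so that the sets $\h^mV_c$, $c\in Y_m$, cover $V$.
By~\ref{T4} there are maps
\[
\kappa_m:V\to|Y_m|,\qquad g_m:|Y_m|\to|Y_{m+1}|
\]
with $\kappa_m(\h^mV_c)\subset c$ and $g_m(c)\subset U_c$ for all $c\in Y_m$.

We next define $G_m:|Y_m|\to V$. Given $a_m\in c_m\in Y_m$, put
$a_{k+1}=g_k(a_k)$ for $k\geq m$, and choose cubes $c_{k+1}\ni a_{k+1}$ with
$f(c_{k+1})=c_k$. The sets $\h^kV_{c_k}$ decrease to a point $G_m(a_m)$. By (iv),
for \emph{every} cube $c\in Y_k$ containing $a_k$, the set $\h^kV_c$ lies within
$\Delta\|\h^k\|$ of this point. These cubes cover a neighborhood of $a_k$ in
$|Y_k|$. So $G_m$ is independent of the choices and is continuous. Moreover
$G_m=G_{m+1}g_m$ and $G_m(c)\subset\h^mV_c$.

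Both $g_m\kappa_m$ and $\kappa_{m+1}$ send $\h^mV_c$ into $U_c$ for all
$c\in Y_m$. We apply~\ref{T4} and compose with $G_{m+1}$. This gives a homotopy
from $G_m\kappa_m$ to $G_{m+1}\kappa_{m+1}$ through maps that send each
$\h^mV_c$, $c\in Y_m$, into itself. As the diameters of these sets tend to $0$,
the homotopies of index $m,m+1,\dots$ can be concatenated to a homotopy from
$G_m\kappa_m$ to the identity, which moves points by at most $\Delta\|\h^m\|$.
Thus $V$ is an ANR by~\ref{T3}, and $G_0\kappa_0$ is homotopic to the identity.
So is $\kappa_0G_0$, since it sends each cube of $Y$ into itself.
\end{proof}

\section{Fingers}
\label{sect:fingers}

Let $\square=[0,1]^n$. Let $D_l$ be its facet $\{x_l=0\}$ for $l<n$, let $D_n$ be
its facet $\{x_n=1\}$, and put $D=D_1\cup\dots\cup D_n$.

\begin{prop}\label{prop:fingers}
Let $X\subset\R^n$ be a nonempty connected polyhedron. There are polycubes
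$A_1,\dots,A_n\subset\square$, called \tdef{fingers}, with the following
properties, where $A_0=\cl(\square\setminus\bigcup_{l\geq1}A_l)$ and
$1\leq l\leq n$.
\begin{enumerate}
\item Two distinct fingers meet in a set of dimension at most $n-2$.
\item $A_l$ meets no facet of $\square$ other than $D_1$ and $D_l$.
\item $A_l$, $A_l\cap D_l$ and $A_l\cap A_0$ are contractible. So is
  $A_l\cap(A_0\cup D_1)$ if $l\geq2$.
\item $D\cup A_1\cup\dots\cup A_n\simeq X$.
\end{enumerate}
\end{prop}

We note two consequences. The grid cubes of $\square$ containing a given point
are connected through common facets, so (1) implies
\begin{equation}\label{eq:frontier}
A_l\cap\cl(\square\setminus A_l)=A_l\cap A_0 .
\end{equation}
By (2), the translates $x+A_l$ and $x'+A_{l'}$ of two fingers are disjoint if
$x\neq x'$ are in $\Z^n$.

The proof needs two lemmas. In the rest of this section we reflect the last
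coordinate, so that $D_l=\{x_l=0\}$ for all $l$.

\begin{lemm}\label{lemm:cubical}
Every polyhedron $X\subset\R^n$ is homotopy equivalent to a finite subcomplex of
the $(n-1)$-skeleton of the unit grid of $\R^n$.
\end{lemm}

\begin{proof}
We prove the following by induction on the dimension: given finitely many
polyhedra in a box $\Pi$, there is a continuous surjection from a box onto $\Pi$
whose fibers are boxes, and under which the preimages of the polyhedra are
subcomplexes of the unit grid. Dimension $0$ is trivial.

Write $\Pi=\Pi'\times[a,b]$. The polyhedra are defined by finitely many
hyperplanes. Regard the non-vertical ones as graphs over $\Pi'$, truncate these
functions to $[a,b]$, and add the constants $a$ and $b$. Sorting the values gives
PL functions $\varphi_1\leq\dots\leq\varphi_m$. Define $\varphi_s$ for
$s\in[1,m]$ by linear interpolation. The map $(x,s)\mapsto(x,\varphi_s(x))$ is
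onto $\Pi$, and its fibers are vertical segments. The preimage of each given
polyhedron is a finite union of sets $X'\times\{i\}$ and $X'\times[i,i+1]$, with
$i\in\Z$ and $X'\subset\Pi'$ a polyhedron. We conclude by applying the induction
hypothesis to all these sets $X'$.

By~\ref{T2}, $X$ is homotopy equivalent to a finite subcomplex of the grid. Its
$n$-cubes can be collapsed one at a time from the top.
\end{proof}

Let $R_1=[0,\frac13]\times[\frac13,\frac23]^{n-1}$. For $l\geq2$, let $R_l$ be
the translate of $R_1$ by $-\frac13$ in the direction $l$.

\begin{lemm}\label{lemm:balls}
There are polycubes $B_1,\dots,B_n\subset\square$ which are PL balls with
disjoint interiors, such that, with $B=\bigcup B_l$,
\begin{enumerate}
\item $B_l$ coincides with $R_l$ near $\partial\square$;
\item $B\cup\cl(\R^n\setminus\square)$ is a manifold with boundary;
\item $D\cup B\simeq X$.
\end{enumerate}
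\end{lemm}

\begin{proof}
Let $X_0$ be the complex given by Lemma~\ref{lemm:cubical}. After attaching an
edge, we may assume that $x_1$ attains its minimum on $X_0$ at a single vertex.
Choose rationals $\frac12>r_0>\dots>r_{n-1}>0$ and thicken each $k$-face of $X_0$
to its closed $\ell^\infty$-neighborhood of radius $r_k$. The union is a regular
neighborhood of $X_0$. The $k$-handle of a $k$-face is the closure of its
thickening minus the thickenings of the faces of lower dimension. It is a union
of concentric boxes, hence a PL ball, and the $k$-handles are pairwise disjoint
for each $k$.

Scale this neighborhood down and place it so that its lowest $0$-handle stands on
the middle of the facet $x_1=\frac13$ of $R_1$. Give the color $l$ to $R_l$ and
to the $(l-1)$-handles, and merge $R_1$ with the handle standing on it. We obtain
a family of PL balls with disjoint interiors, in which balls of the same color
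are disjoint. Their union satisfies (2). It satisfies (3) because
$D\cup\bigcup R_l$ is contractible.

Suppose that several balls have the color $l$. The union of the boundaries of all
the balls meets the interior of $\square$ in a connected set. After refining the
grid, take in this set a shortest edge path $\gamma$ joining two distinct balls
of color $l$. It meets the balls of this color only at its endpoints. Give the
color $l$ to the $\ell^\infty$-neighborhood of $\gamma$ whose radius is one third
of the mesh. The two balls are now joined by a $1$-handle and form one ball. Any
other ball loses a regular neighborhood of finitely many disjoint arcs and points
of its boundary, so it remains a ball. The closure of the complement of the union
in $\square$ loses a regular neighborhood of a subcomplex of its boundary, so (2)
persists. Property (3) persists by~\ref{T1}, and nothing changes near
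$\partial\square$. We repeat this until one ball of each color is left.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fingers}]
We remove small pieces from the balls $B_l$ so that they no longer share facets.
Take a grid in which they are polycubes, call it \emph{coarse}, and halve its
mesh. In this proof, ``cube'' refers to the halved grid, and a \emph{ridge} is an
$(n-2)$-face. Call the cubes even and odd in checkerboard fashion. A cube of
$\square$ is \emph{empty} if it lies in no $B_l$. A facet of a cube of $B_l$ is
\emph{exposed} if it lies in $\partial B_l$ but not in $\partial\square$. Each
cube has only one facet per direction on a coarse hyperplane, hence at most one
exposed facet per direction. The boundary of a manifold does not separate it
locally, so every union of cubes $V$ which is a manifold has the following
property.
\begin{itemize}
\item[$(*)$] If a point of a cube $Q\subset V$ lies in another cube of $V$, then
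it lies in a facet that $Q$ shares with another cube of $V$.
\end{itemize}

\emph{Step 1: dents.} Let $Q\subset B_l$ be an odd cube with an exposed facet.
Choose coordinates $u\in[0,1]^n$ on $Q$ in which the exposed facets are
$\{u_i=0\}$, $i\in T$, and put $\mu(u)=\min_{i\in T}u_i$. The \emph{dent} of $Q$
is the PL ball $Z_Q=\{\mu\leq\frac15\}$.

\emph{Step 2: notches.} Say that the two odd cubes around a ridge not contained
in $\partial\square$ are \emph{linked} if each of them is empty or has an exposed
facet containing this ridge. Call an odd cube \emph{outer} if it is empty or
shares a facet with an empty cube. The set
$\partial B_l\setminus\partial\square$ is an open $(n-1)$-ball. Each of its
facets belongs to exactly one odd cube, and by Lemma~\ref{lemm:balls}(1) one of
its facets belongs to an empty cube. Hence every dented cube is joined to an
outer cube by a chain of links. We can therefore order the dented cubes that are
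not outer so that each of them, $Q$, is linked along a ridge $r_Q$ to a cube $Q'$
which is outer or comes earlier.

The two even cubes around $r_Q$ are not empty, since $Q$ is not outer. They lie
in different balls: if both were in $B_j$, then neither $Q$ nor $Q'$ would be in
$B_j$, contrary to $(*)$. Choose one of these even cubes, with coordinates in
which $r_Q=\{u_1=u_2=0\}$, and define in it the \emph{notch}
$\nu_Q=[0,\frac15]^2\times[\frac25,\frac35]^{n-2}$. The notches are pairwise
disjoint and do not meet $\partial\square$.

Let $A_l$ be the closure of $B_l$ minus all dents and notches. Statement (2) is
clear. Statement (1) holds because a facet shared by two balls is an exposed
facet of an odd cube.

\emph{Step 3: proof of (3).} Let $E=\emptyset$, or $E=D_1$ if $l\geq2$. For a
polycube $A\subset\square$ put $C=\cl(\square\setminus A)\cup E$. When $A=B_l$,
the sets $A$, $A\cap D_l$ and $A\cap C$ are balls. By~\eqref{eq:frontier}, it
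suffices to show that their homotopy types do not change as we remove first the
dents and then the notches, one at a time.

Let $A'$ result from $A$ by removing a dent $Z=Z_Q$. Even cubes are still intact.
So by $(*)$, $Z\cap A'$ is the union of $\{\mu=\frac15\}$ and of the traces on
$Z$ of the facets of $Q$ not contained in $\partial B_l$. The homotopy
$u_i\mapsto\max(u_i,s/5)$, for $i\in T$ and $0\leq s\leq1$, retracts this set
onto $\{\mu=\frac15\}$, which is contractible. If $Z$ meets $D_l$, the same
homotopy retracts $Z\cap D_l$ and $Z\cap A'\cap D_l$ onto the contractible set
$\{\mu=\frac15\}\cap D_l$.

Next let $\psi:[0,1]\to[0,1]$ vanish on $[0,\frac15]$ and be affine on
$[\frac15,1]$ with $\psi(1)=1$. Move each $u_i$, $i\in T$, linearly to
$\psi(u_i)$. This fixes the coordinates equal to $0$ or $1$, and moves the others
towards the adjacent coarse hyperplane. It therefore preserves the trace on $Z$
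of each face of the coarse grid and of each other dent. So it preserves
$Z\cap C$. It also preserves the contractible subset $\{\mu=0\}$ of $Z\cap C$,
and it ends in this subset. Hence $Z\cap C$ is contractible. Now
Lemma~\ref{lemm:transfer} and~\ref{T1} show that the three homotopy types are
unchanged.

Once all dents are removed, $A$ coincides near each of its notches with the even
cube containing that notch. The notch meets $C$ in two adjacent facets, and meets
the rest of $A$ in its other facets. So Lemma~\ref{lemm:transfer} applies again.

\emph{Step 4: proof of (4).} We remove the same pieces from $D\cup B$ in another
order. First take the dents of the outer cubes. By Lemma~\ref{lemm:balls}(2) and
$(*)$, such a dent meets what remains in its boundary minus an open
$(n-1)$-ball, namely the interior of the union of the facets shared with empty
cubes.

Then treat the other dented cubes $Q$ in the order of Step 2, removing first
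$\nu_Q$ and then $Z_Q$. The notch meets what remains in all its facets but the
one facing $Q'$. The dent then meets what remains in $\partial Z_Q$ minus the
relative interior of a facet of $\nu_Q$; here we use that $r_Q$ still belongs to
the other even cube. Thus~\ref{T1} applies at each step, and
$D\cup A_1\cup\dots\cup A_n\simeq D\cup B\simeq X$.
\end{proof}

\section{Rerouting a periodic path}
\label{sect:model}

Fix fingers as in Proposition~\ref{prop:fingers}, and $L\geq2$ such that they are
unions of cubes of the grid $\frac1L\Z^n$. As before, $\C$ is the set of cubes of
this grid. The sets $x+\square$, $x\in\Z^n$, are called \tdef{cells}.

Let $\eps_0,\dots,\eps_n$ be the standard basis of $\Z^{n+1}$. We write
$z=(z_0,\bar z)$ and identify $x\in\Z^n$ with $(0,x)$. Put
\[
s_l=-\eps_l\quad(1\leq l<n),\qquad s_n=\eps_n ,
\]
so that $D_l$ is the facet shared by $\square$ and $s_l+\square$. From now on,
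paths refer to the basis
\[
\e_i=\eps_i+s_{i+1}-2(\eps_{i+1}+\dots+\eps_n)\quad(0\leq i<n),\qquad
\e_n=\eps_n .
\]

Let $S$ be the set of $x\in\Z^n$ with $m_l\leq x_l\leq2$ for all $l$, where
$m_1=-1$ and, for $l\geq2$,
\[
m_l=\begin{cases}
0&\text{if }x_{l-1}=m_{l-1},\\
-1&\text{if }x_{l-1}>m_{l-1}\text{ and }l<n,\\
1&\text{if }x_{l-1}>m_{l-1}\text{ and }l=n.
\end{cases}
\]
This set contains $\{1,2\}^n$ and the points $s_l$ and $s_l+\eps_n$. It does not
contain $0$, nor any point with two negative coordinates that are adjacent or
separated only by zeros.

The set $W=\Z\times S$, in lexicographic order, is a path which behaves like a
counter. The successor of $z$ is $z+\e_j$, where $j$ is the largest index in
$\{1,\dots,n\}$ with $z_j<2$, and $j=0$ if there is none. Put
\[
p_l=-\eps_{l-1}+2(\eps_l+\dots+\eps_n)\quad(1\leq l<n),\qquad
p_n=-\eps_{n-1}+\eps_n .
\]
Both $W$ and $W-s_l$ pass through $p_l$ and $\eps_n$.

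\begin{defi}\label{defi:reroute}
For $1\leq l\leq n$, the path $W_l$ is obtained from $W$ by replacing, for every
$k\in\Z$, the portion between $p_l+k\eps_0$ and $\eps_n+k\eps_0$ by the portion
of $W-s_l$ between the same vertices. Put $W_0=W$. To a cube $c\in\C$ contained
in $x+A_l$, with $x\in\Z^n$ and $0\leq l\leq n$, we assign the path
$w(c)=W_l-x$.
\end{defi}

Note that $w(c-\bar z)=w(c)+z$ for all $z\in\Z^{n+1}$. Listing the vertices of
the two portions gives $W_l=\Z\times S_l$, where $S_0=S$ and
$S_l=(S\setminus I_l)\cup J_l\cup\{0\}$ for $l\geq1$. Here
$I_n=\{p_n+\eps_n\}$, $J_n=\emptyset$, and for $l<n$,
\begin{align*}
I_l&=\{x\in S:\ x_1=\dots=x_{l-1}=0,\ x<0\text{ lexicographically}\},\\
J_l&=\{x\in S-s_l:\ x_i=(p_l)_i\text{ for }1\leq i<l,\ x_l=3\}.
\end{align*}
In particular every $S_l$ contains $\{1,2\}^n$.

\begin{exam}
For $n=2$, the set $S$ consists of $(-1,0)$ and $\{-1,0,1,2\}\times\{1,2\}$, and
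$W$ spells the periodic word with period $221212120$. To get $S_1$, replace the
three points with $x_1=-1$ by $(3,1)$, $(3,2)$ and $(0,0)$. To get $S_2$, replace
$(-1,2)$ by $(0,0)$.
\end{exam}

Our polyhedral models of the Rauzy fractal and of its last subtile are
\[
P=|\{c\in\C:0\in w(c)\}|,\qquad
P'=|\{c\in\C:(0,n)\text{ is an edge of }w(c)\}| .
\]

\begin{prop}\label{prop:model}
We have $P\simeq X$ and $P'\simeq X$.
\end{prop}

\begin{proof}
By definition $P=\bigcup_{l=0}^n(S_l+A_l)$. We start from $S+\square$. This set
is contractible: push the coordinates up to $3$ one after the other, beginning
with the last. We reach $P$ in three stages. Recall that a finger $x+A_l$ meets
no finger of another cell. Besides its own cell, it can meet only the cells of
$x+s_l$ and, if $l\geq2$, of $x+s_1$ and $x+s_1+s_l$. Call these points its
\emph{neighbors}.

First remove the fingers $x+A_l$ with $x\in I_l$. No neighbor of such a finger is
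in $S$, because each has a coordinate $-2$ or $3$, or two negative coordinates
with only zeros between them. So by~\eqref{eq:frontier} the finger meets what
remains in $x+(A_l\cap A_0)$, and~\ref{T1} applies.

Next add the fingers $x+A_l$ with $x\in J_l$. The sets $J_l$ are disjoint from
each other and from $S$. We have $x+s_l\in S$, while $x+s_1\notin S$ if
$l\geq2$. So the finger is attached along $x+(A_l\cap D_l)$, and~\ref{T1}
applies again.

The set obtained so far is contractible. It contains $D$, since $s_l\in S$ for
all $l$. It remains to add $A_1\cup\dots\cup A_n$, which meets it only within
$D$, since $0\notin S$. As $D$ is contractible,
$P\simeq D\cup A_1\cup\dots\cup A_n\simeq X$.

For $P'$ we must replace $S_l$ by $\{x\in S_l:x+\eps_n\in S_l\}$. This amounts to
intersecting $S$, $I_l$ and $J_l$ with $\{x_n\leq1\}$, except that $I_n$ becomes
$\{p_n\}$. The assertions about neighbors remain true, and the same proof
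applies.
\end{proof}

\section{Inflation}
\label{sect:inflation}

We now turn the model into a substitution.

\begin{prop}\label{prop:inflation}
For every sufficiently large integer $\lambda$, there exist
\begin{itemize}
\item an irreducible unimodular Pisot substitution $\sigma$ on $\mathcal A$, with
  characteristic polynomial $\xi^{n+1}-(\lambda\xi-1)^n$, such that all the words
  $\sigma(j)$ begin with the same letter,
\item a subdivision rule $f:\C\to\C$ and a realization $(V_c)$ of $f$,
\end{itemize}
such that $\Ts=\bigcup_{c\subset P}V_c$ and $\Ts(n)=\bigcup_{c\subset P'}V_c$.
\end{prop}

Fix distinct irrational numbers $\alpha_1,\dots,\alpha_n\in(\frac12,\frac23)$.
The constants in $O(\cdot)$ depend only on $n$, $L$, the $\alpha_k$ and the
constants in the hypotheses of the statement at hand. Only finitely many
constants occur, and $\lambda$ is taken large compared with all of them.

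\subsection{The incidence matrix}

By Rouch\'e's theorem, the polynomial $\xi^{n+1}-\lambda\xi+1$ has exactly one
root $\theta$ in the closed unit disc. This root is real, and
$\lambda\theta\to1$ as $\lambda\to\infty$. Identify $\Z^{n+1}$ with the ring
$\Z[\xi]/(\xi^{n+1}-\lambda\xi+1)$ by $\eps_j=\xi^j$, and let $N$ be the
multiplication by the unit $\xi^n$. Then
\[
N\eps_0=\eps_n,\qquad N\eps_j=\lambda\eps_j-\eps_{j-1}\quad(1\leq j\leq n),
\]
so that
\[
\overline{Nz}=\lambda\bar z+\delta(z),\qquad\text{where }
\delta(z)=(-z_2,\dots,-z_n,z_0).
\]
Put $M=N^{-1}\in\mathrm{GL}_{n+1}(\Z)$. One eigenvalue of $M$ is
$\beta=\theta^{-n}$, and the others have modulus less than $1$. The
characteristic polynomial is irreducible, since a nonconstant monic factor not
vanishing at $\beta$ would have a nonzero integer constant term of modulus less
than $1$. It equals $\xi^{n+1}-(\lambda\xi-1)^n$, because
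$\lambda-\beta^{-1}=\theta^{-1}$.

The \tdef{height} of $z$ is $H(z)=\sum_jz_j\theta^j$. It is injective on
$\Z^{n+1}$, and
\[
H(Nz)=\theta^nH(z),\qquad H(\e_j)=\theta^j(1+O(1/\lambda))>0 .
\]
An edge $(z,j)$ is \tdef{at height} $t$ if $H(z)\leq t<H(z+\e_j)$. Every path has
exactly one edge at each height.

\subsection{The inflated model}

We would like to send the cell of $x$ to the point $x/\lambda$ of the model, up
to a translation. This must be corrected for the term $\delta$. We update the
correction only at vertices where no choice of path is affected, and we do so at
different places for different coordinates.

For $x\in\Z^n$ and $z\in\Z^{n+1}$ put $\rho(x,z)=x+\overline{Nz}$. We call $z$ a
\tdef{$k$-anchor} of $x$ if $\|\rho(x,z)\|_\infty\leq\alpha_k\lambda$. Observe
that
\begin{equation}\label{eq:near}
\bigl(H(z),\overline{Nz}/\lambda\bigr)=z+O(\|z\|/\lambda).
\end{equation}
The left side is linear in $z$, so it maps $\Z^{n+1}$ onto a lattice which comes
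within $\ell^\infty$-distance $\frac12+O(1/\lambda)$ of every point. Applying
this to $(t-1,-x/\lambda)$, we see that $x$ has a $k$-anchor with height in
$(t-2,t]$, for every $t\in\R$ and every $k$. There are finitely many of them. Let
$z^k(x,t)$ be the highest one, and define $y(x,t)\in\R^n$ by
\[
y_k(x,t)=y^*_k+\frac{x_k+\delta_k(z^k(x,t))}{\lambda},\qquad
y^*_k=2+\frac1{2L}\qquad(1\leq k\leq n).
\]
Let $\Phi_t(x)\in\C$ be the cube with lower corner $\lfloor Ly(x,t)\rfloor/L$.
The definitions give
\begin{equation}\label{eq:equiv}
\Phi_{t+H(z)}(x-\overline{Nz})=\Phi_t(x)-\bar z\qquad(z\in\Z^{n+1}).
\end{equation}
If $H(z)=t+O(1)$ and $\rho(x,z)=O(\lambda)$, then $z-z^k(x,t)=O(1)$
by~\eqref{eq:near}, and so
\begin{equation}\label{eq:est}
y(x,t)+\bar z=y^*+\rho(x,z)/\lambda+O(1/\lambda).
\end{equation}
In particular,
\begin{equation}\label{eq:lip}
y(x',t)=y(x,t)+O(1/\lambda)\qquad\text{if }x'=x+O(1).
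\end{equation}

As $t$ increases, $\Phi_t(x)$ changes only when $t$ reaches the height of an
anchor $z$ of $x$. Just before and at that moment, \eqref{eq:est} gives
$y(x,t)+\bar z\in(1,3)^n$. Since every $S_l$ contains $\{1,2\}^n$, both the old
and the new path $w(\Phi_t(x))$ pass through $z$. Hence there is a path
$\Omega(x)$ whose edge at height $t$ is that of $w(\Phi_t(x))$, for every $t$. It
passes through all the anchors of $x$, and
$\Omega(x-\overline{Nz})=\Omega(x)+z$ by~\eqref{eq:equiv}.

We need two lemmas. The first will show that $\Phi_t$ cuts no tile of the model,
and that it detects at most one finger in each cell.

\begin{lemm}\label{lemm:local}
Let $0\leq j\leq n$. Suppose that some $\zeta\in\Z^{n+1}$ satisfies
$x+\bar\zeta=O(1)$ and $H(\zeta)=\theta^nt+O(\theta^j)$. If $x'=x+O(1)$ and
$x'_i=x_i$ for all $i>j$, then $\Phi_t(x')=\Phi_t(x)$.
\end{lemm}

\begin{proof}
Let $z$ satisfy $H(z)=t+O(1)$ and $\rho(x,z)=O(\lambda)$, and put
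$\eta=Nz-\zeta$. Then $H(\eta)=O(\theta^j)$ and
$\bar\eta=\rho(x,z)+O(1)=O(\lambda)$. It follows that $\eta_0=O(1)$. Put
$b_0=\eta_0$ and $b_i=\eta_i+\lambda b_{i-1}$. If $b_0,\dots,b_{i-1}$ are $O(1)$,
the relation $1=\lambda\theta-\theta^{n+1}$ gives
\[
H(\eta)=b_i\theta^i+\sum_{l>i}\eta_l\theta^l+O(\theta^{n+1})
=b_i\theta^i+O(\theta^i).
\]
By induction, $b_i=O(1)$ for all $i\leq j$. Therefore
\[
\rho_i(x,z)/\lambda\in\Z+O(1/\lambda)\qquad(1\leq i\leq j).
\]
No $\alpha_k$ is an integer, so $x$ and $x'$ have the same $k$-anchors with
height in $(t-2,t]$. Hence $y_k(x',t)=y_k(x,t)$ for $k>j$. For $k\leq j$,
\eqref{eq:est} and~\eqref{eq:lip} show that $y_k(x,t)$ and $y_k(x',t)$ are within
$O(1/\lambda)$ of one point of $y_k^*+\Z$. This point is the midpoint of an
interval of the grid $\frac1L\Z$, which proves the lemma.
\end{proof}

\begin{lemm}\label{lemm:grid}
For $c\in\C$, let $U_c^0$ be the union of the cells $x+\square$ with
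$\Phi_0(x)=c$. These sets are bounded. If $Y$ is a nonempty set of cubes with a
common point, then $\bigcap_{c\in Y}U^0_c$ is contractible.
\end{lemm}

\begin{proof}
By~\eqref{eq:equiv} we may assume that the cubes of $Y$ meet $\square$, at the
cost of replacing $\Phi_0$ by $\Phi=\Phi_t$ for some $t\in[0,1)$. If
$\Phi(x)\in Y$, then $z^k(x,t)=O(1)$ by~\eqref{eq:est}, so $x=O(\lambda)$. This
proves boundedness, and allows us to work in a large box of size $O(\lambda)$
centered at $0$.

In this box, the anchors with height in $(t-2,t]$ are $O(1)$ by~\eqref{eq:near}.
Thus
\[
y_k(x,t)=y_k^*+(x_k+g_k(x))/\lambda,\qquad\text{with }|g_k(x)|\leq C_0=O(1).
\]
Moreover $g_k(x)=g_k(x-\eps_l)$, unless one of the $O(1)$ points in question is a
$k$-anchor of exactly one of $x$ and $x-\eps_l$. That forces $x_l$ to lie in an
interval of length $O(1)$ around a point of $\lambda(\Z\pm\alpha_k)$. We call
these intervals \emph{$k$-zones}. For $v\in\frac1L\Z$, the \emph{band} of $v$ is
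the closed interval of radius $C_0+2$ around $\lambda(v-y_1^*)$. By the choice of
the $\alpha_k$, the distances between any two of the bands and zones tend to
infinity with $\lambda$.

For $a\in\R^n$, let $\Xi(a)$ be the set of $x\in\Z^n$ with $a\in x+\square$. It
is a product of subsets of $\Z$. Let $\Phi^k(x)$ be the $k$-th side of the cube
$\Phi(x)$. On $\Xi(a)$, the function $\Phi^k$ is constant unless $a_k$ lies in a
band. In that case it depends only on $x_k$ and on those $x_l$ for which $a_l$
lies in a $k$-zone. So the functions $\Phi^k$ depend on disjoint sets of
variables, and $\Phi(\Xi(a))$ is the product of the sets $\Phi^k(\Xi(a))$. Hence
$a\in\bigcap_{c\in Y}U_c^0$ if and only if, for each $k$,
\begin{equation}\label{eq:cond}
\text{the $k$-th side of every cube of $Y$ belongs to }\Phi^k(\Xi(a)).
\end{equation}

Let $q:\R^n\to\R^n$ act on each coordinate by collapsing the band of each $v$ to
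the point $v$, and affinely between bands. A fiber $q^{-1}(b)$ is a product of
bands and points. On the cells meeting it, no $g_k$ depends on the coordinates
that range over bands. So on this fiber, condition~\eqref{eq:cond} involves
$a_k$ only. There are two cases.
\begin{itemize}
\item If $b_k\notin\frac1L\Z$, the only element of $\Phi^k(\Xi(a))$ is the grid
  interval containing $b_k$.
\item If $b_k\in\frac1L\Z$, then $\Phi^k$ switches from the grid interval below
  $b_k$ to the one above when $x_k$ reaches an integer threshold inside the band.
  This threshold depends only on the coordinates of $x$ that do not range over
  bands. Let $\omega^-\leq\omega^+$ be its extreme values. The lower interval is
  in $\Phi^k(\Xi(a))$ exactly when $a_k\leq\omega^+$, and the upper one exactly
  when $a_k\geq\omega^-$.
\end{itemize}
Thus $q^{-1}(b)\cap\bigcap_{c\in Y}U_c^0$ is a box if $b\in\bigcap_{c\in Y}c$,
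and is empty otherwise. The lemma follows from~\ref{T2}.
\end{proof}

\subsection{The substitution and its subdivision rule}

\begin{proof}[Proof of Proposition~\ref{prop:inflation}]
\emph{Step 1: the substitution.} Let $e=(\zeta,j)$ be an edge. Every letter
occurs in $W$, so $e$ is an edge of $W-x$ for some $x\in\Z^n$. For any such $x$,
the point $x+\bar\zeta$ lies in $S$ and its coordinates of index greater than $j$
equal $2$. Suppose that $e$ is at height $\theta^nt$, that is,
$H(M\zeta)\leq t<H(M(\zeta+\e_j))$. Then Lemma~\ref{lemm:local} shows that
$\Phi_t(x)$ is the same for all these $x$. We denote it by $\Phi_t(e)$.

Since $\rho(x,M\zeta)=x+\bar\zeta\in S$, the point $M\zeta$ is an anchor of $x$.
For the same reason, so is $M(\zeta+\e_j)$. Hence $\Omega(x)$ contains a path
from $M\zeta$ to $M(\zeta+\e_j)$. By the previous paragraph, this path depends
only on $e$. Translating $e$ by $\zeta'$ replaces $x$ by $x-\bar\zeta'$, and so
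translates the path by $M\zeta'$. Therefore the word it spells depends only on
$j$. We call this word $\sigma(j)$; the path is then $\sigma(e)$.

We have $\mathbf P(\sigma(j))=M\e_j$, so $\sigma$ is irreducible unimodular Pisot
with the stated characteristic polynomial. For $\zeta=0$ we have $x\in S$, and
$y(x,0)=y^*+O(1/\lambda)$ by~\eqref{eq:est}. So $\Phi_0(x)$ is the cube centered
at $y^*$, whatever $j$ is. Hence all the words $\sigma(j)$ begin with the same
letter.

\emph{Step 2: the subdivision rule.} For $c\in\C$, let $e(c)$ be the edge of
$w(c)$ at height $0$, and put
\[
f(c)=\Phi_0(e(c)).
\]
Call a finger $x+A_l$ \emph{active} if the edge of $W_l-x$ at height $0$ belongs
to one of the portions inserted in Definition~\ref{defi:reroute}. This edge is
then an edge of $W-(x+s_l)$. So for $c\subset x+\square$,
\[
f(c)=\begin{cases}
\Phi_0(x+s_l)&\text{if $c$ lies in an active finger }x+A_l,\\
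\Phi_0(x)&\text{otherwise.}
\end{cases}
\]
Hence $f$ is finite-to-one by Lemma~\ref{lemm:grid}, and condition (ii) of
Definition~\ref{defi:rule} follows from~\eqref{eq:lip}.

Call an active finger $x+A_l$ \emph{visible} if $\Phi_0(x+s_l)\neq\Phi_0(x)$. The
sets $U_c=|f^{-1}(c)|$ arise from the sets $U_c^0$ by transferring each visible
finger from $U^0_{\Phi_0(x)}$ to $U^0_{\Phi_0(x+s_l)}$.

Suppose that $x+A_l$ is active, and let $\zeta=\eps_n+k\eps_0-x$ be the endpoint
of the inserted portion in question. Then $x+\bar\zeta=\eps_n$ and
$0<H(\zeta)\leq H(\eps_n-p_l)=O(\theta^{l-1})$. Lemma~\ref{lemm:local} with
$j=l-1$ gives
\begin{equation}\label{eq:hidden}
\Phi_0(x+s_i)=\Phi_0(x),\qquad\Phi_0(x+s_l+s_i)=\Phi_0(x+s_l)\qquad(1\leq i<l).
\end{equation}
Thus no finger $x+A_i$ with $i<l$ is visible. It follows that \emph{each cell
contains at most one visible finger}. So the visible fingers are pairwise
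disjoint, and their transfers do not interfere with each other.

Let $Z=x+A_l$ be visible, and put $c=\Phi_0(x)$ and $c'=\Phi_0(x+s_l)$. By
Proposition~\ref{prop:fingers}(2), and by~\eqref{eq:hidden} with $i=1$ if
$l\geq2$, the finger meets no set $U^0_{c''}$ with $c''\neq c,c'$. It meets
$U^0_{c'}$ in $x+(A_l\cap D_l)$. By~\eqref{eq:frontier}, it meets
$\cl(U_c^0\setminus Z)$ in $x+(A_1\cap A_0)$ if $l=1$, and in
$x+(A_l\cap(A_0\cup D_1))$ if $l\geq2$. All these sets are contractible. By
Lemma~\ref{lemm:transfer}, the transfer preserves the homotopy types of the two
sets concerned and of their intersection. Intersections involving a third set do
not change at all. Each intersection is affected by only finitely many transfers,
so condition (i) follows from Lemma~\ref{lemm:grid}.

\emph{Step 3: the realization.} Let $\Gamma$ be the set of edges at height $0$,
and put
\[
V_c=\bigcup_{e\in\Gamma,\ \Phi_0(e)=c}\h\,\T(e).
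\]
This union is finite and nonempty by Lemma~\ref{lemm:grid}. The path $\sigma(e)$
has an edge at height $0$ if and only if $e\in\Gamma$, and that edge is then
$e(\Phi_0(e))$. So the set equation~\eqref{eq:gifs} gives
\begin{equation}\label{eq:tiles}
\T(e')=\bigcup_{c\,:\,e(c)=e'}V_c\qquad(e'\in\Gamma).
\end{equation}
Substituting this into the definition of $V_c$ yields condition (iii). Applying
it to the edges $(0,i)\in\Gamma$ yields the formulas for $\Ts$ and $\Ts(n)$.

It remains to check (iv); here the bounds may depend on $\lambda$. If
$c\subset x+\square$ and $e(c)=(z,i)$, then $H(z)$ and $x+\bar z$ are uniformly
bounded, and $V_c\subset\Ts-\pi(z)$ by~\eqref{eq:tiles}. Both
$z\mapsto(H(z),\bar z)$ and $z\mapsto(H(z),\pi(z))$ are linear automorphisms of
$\R^{n+1}$. So for two cubes $c,c'$ with corresponding vertices $z,z'$, a bound
on $\dist(c,c')$ gives a bound on $\pi(z-z')$, and conversely. This proves (iv).
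\end{proof}

\section{Main results}
\label{sect:main}

The propositions of Sections~\ref{sect:limit}--\ref{sect:inflation} now give the
realization theorem.

\begin{theo}\label{theo:main}
Let $d\geq3$ and let $X\subset\R^{d-1}$ be a nonempty compact connected
polyhedron. For every sufficiently large integer $\lambda$, there is an
irreducible unimodular Pisot substitution $\sigma$ on $d$ letters, with
characteristic polynomial $\xi^d-(\lambda\xi-1)^{d-1}$, such that
\begin{enumerate}
\item the Rauzy fractal $\Ts$ is an ANR homotopy equivalent to $X$;
\item one of its subtiles is also an ANR homotopy equivalent to $X$;
\item its subtiles have disjoint interiors.
\end{enumerate}
\end{theo}

\begin{proof}
Choose fingers for $X$ by Proposition~\ref{prop:fingers}, and let $\sigma$ be
given by Proposition~\ref{prop:inflation}. By Proposition~\ref{prop:limit}, $\Ts$
and $\Ts(n)$ are ANRs, homotopy equivalent to $P$ and $P'$ respectively. Both
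models are homotopy equivalent to $X$ by Proposition~\ref{prop:model}. Statement
(3) holds because all the words $\sigma(j)$ begin with the same letter.
\end{proof}

\begin{coro}\label{coro:main}
Consider Rauzy fractals that are connected and locally connected.
\begin{enumerate}
\item For each $K\geq1$, the free group $F_K$ is the fundamental group of such a
  fractal for an irreducible substitution on three letters. Two letters do not
  suffice.
\item Every finite connected simplicial complex of dimension $k\geq1$ is homotopy
  equivalent to such a fractal for an irreducible substitution on $2k+1$ letters.
\item A countable group is the fundamental group of such a fractal if and only if
  it is finitely presented. Irreducible substitutions on five letters realize all
  these groups. Substitutions on at most four letters, irreducible or not, do not
  realize $\Z/2\Z$.
\end{enumerate}
\end{coro}

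\begin{proof}
For (1), apply Theorem~\ref{theo:main} to a polygonal bouquet of $K$ circles in
the plane. With two letters, the fractal is a subset of the line. For (2), use
the theorem of Stallings that a polyhedron of dimension $k\geq1$ is homotopy
equivalent to a polyhedron in $\R^{2k}$ (see~\cite{DR93}). Statement (3) follows
from (2), applied to the $2$-complex of a finite presentation, and from
Proposition~\ref{prop:fp}.
\end{proof}

\section{Conclusion}
\label{sect:concl}

Theorem~\ref{theo:main} shows that irreducibility excludes no homotopy type of a
connected polyhedron in the ambient space. Homeomorphism types behave
differently. Suppose that a compact set $\T$ is the closure of its interior, that
this interior is connected, and that $\T$ tiles $\R^n$ by translations. A bounded
component of $\R^n\setminus\T$ would contain the interior of another tile. This
tile would lie in the convex hull of $\T$, which is impossible. So a Rauzy
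fractal with the periodic tiling property is never an annulus, although it may
have the homotopy type of one. This is the reason for the contacts of codimension
two in our construction.

Several questions remain. We do not know which homeomorphism types occur, nor
whether Theorem~\ref{theo:main} extends to disconnected polyhedra. Our
substitutions are long and belong to a special family of Pisot units. It would be
interesting to find short examples on three letters, and to decide whether a
power of any given Pisot unit of degree $d$ can be used. Finally, our method says
nothing about the description of uncountable fundamental groups proposed
in~\cite{JLL14}.

\end{document}
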